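# Decomposing Probability Marginals with a Single Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(E,\mathcal P)$ be a set system with requirements $\pi$ and marginals $\rho$. Matuschke [8] gave a generic algorithm for constructing a random set that contains each $e\in E$ with probability $\rho_e$ and meets each $P\in\mathcal P$ with probability at least $\pi_P$. His main theorem states that the algorithm succeeds within $O(|E|^2)$ iterations whenever it is supplied with admissible support candidates. We derive this theorem from one inequality for a potential function. Summing the inequality proves correctness, and its equality case bounds the number of iterations. We also show that the quadratic bound cannot be improved, and we give a short direct proof of the decomposition theorem for lattice polyhedra.

## 1 Introduction

Let $E$ be a finite set, $\mathcal P\subseteq 2^E$, and $\pi:\mathcal P\to(-\infty,1]$. Denote by $Z_\pi$ the set of probability distributions $z$ on $2^E$ with
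$$\sum_{S:\,S\cap P\neq\emptyset} z_S\ \ge\ \pi_P\qquad\forall\,P\in\mathcal P .$$
The *marginal* of $z$ at $e\in E$ is $\sum_{S\ni e}z_S$. A *feasible decomposition* of $\rho\in[0,1]^E$ is a distribution in $Z_\pi$ with marginal vector $\rho$. By the union bound, it can exist only if
$$\sum_{e\in P}\rho_e\ \ge\ \pi_P\qquad\forall\,P\in\mathcal P. \tag{$\star$}$$
Let $Y^\star$ be the set of all $\rho\in[0,1]^E$ satisfying $(\star)$. The system $(E,\mathcal P,\pi)$ is *$(\star)$-sufficient* if every $\rho\in Y^\star$ has a feasible decomposition.

### 1.1 Motivation

In a security game, $z$ is a randomized inspection plan, and $\pi_P$ is the detection probability needed to deter the attack $P$. If the system is $(\star)$-sufficient, the defender can optimize over the $|E|$ marginals and construct the plan afterwards. Further uses in robust optimization and social choice are described in [8].

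### 1.2 Previous Results

The problem goes back to Dahan, Amin, and Jaillet [2], who solved it for the maximal chains of a poset when $\pi$ obeys a conservation law. Matuschke [9] characterized the systems that are $(\star)$-sufficient for all affine requirements. In [8], he generalized the algorithm of [2] by introducing a dominance relation and *admissible support candidates* (ASCs). He applied it to supermodular requirements, abstract networks, and lattice polyhedra.

The main theorem of that paper [8, Theorem 3] asserts that the generic algorithm is correct and takes $O(|E|^2)$ iterations. Its proof, the only one we know of, consists of five lemmas. Three of them provide bookkeeping and show that dominance is a partial order. The other two are separate arguments:

- For termination, a forward induction follows a pair of elements through a changing sequence of tight sets.
- For correctness, a backward induction over the completed run transfers hitting probabilities from dominating sets to dominated ones.

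### 1.3 Contribution and Structure of this Paper

Both arguments deal with the same obstacle. The algorithm lowers the requirement of $P$ even when the chosen set misses $P$. Thus requirements disappear without having been served, and tight sets need not stay tight.

We remove this obstacle by tracking the requirement that the whole system *implies* for $P$, namely
$$f(P)=\max\Big\{0,\ \max_{Q\in\mathcal P}\Big(\pi_Q-\sum_{e\in Q\setminus P}\rho_e\Big)\Big\}.$$
This potential can drop only when $P$ is hit, and then by at most the step length (Lemma 3). That statement about a single iteration replaces both arguments, and the partial-order lemma is no longer needed. Section 2.3 contains the proof, with the same hypotheses and the same explicit iteration bound as in [8].

The algorithm, its elementary invariant, and the idea of counting iterations by singletons and pairs are taken from [8]. The formula for $f$ is the covering analogue of the reduction of a polymatroid by a vector [3]. Our contribution is its use as a potential.

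Two supplements follow, neither of which is needed for the main theorem. Section 2.4 exhibits runs with at least $|E|^2/4$ iterations. Section 3 shortens the longest proof in [8], that of the theorem on lattice polyhedra.

### 1.4 Notation and Preliminaries

We write $[m]=\{1,\dots,m\}$ and $\rho(A)=\sum_{e\in A}\rho_e$. The indicator of a statement is $\mathbb 1[\cdot]$, and $\min\emptyset=\infty$, $\max\emptyset=-\infty$. The *slack* of $P\in\mathcal P$ is $\rho(P)-\pi_P$, and $P$ is *tight* if its slack is zero.

The following fact appears in [9]. We include a proof.

**Lemma 1.** *Let $\rho\in[0,1]^E$, and let $z\in Z_\pi$ have marginals at most $\rho$. Then $z$ can be turned into a feasible decomposition of $\rho$ in time polynomial in $|E|$ and the size of the support of $z$.*

*Proof.* For each $e\in E$ in turn, move mass from sets $S\not\ni e$ to $S\cup\{e\}$ until the marginal at $e$ is $\rho_e$, exhausting one set before using the next. This is possible because $\rho_e\le1$. No other marginal changes, no hitting probability decreases, and the support grows by at most one set per element. ∎

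## 2 Decomposition Algorithm

We recall the definitions and the algorithm of [8] in Sections 2.1 and 2.2, and analyze the algorithm in Section 2.3.

### 2.1 Dominance and Admissible Support Candidates

Given $\pi$ and $\rho$, a member $Q\in\mathcal P$ *dominates* $P\in\mathcal P$ if
$$\pi_Q>\pi_P\qquad\text{and}\qquad \pi_Q-\rho(Q\setminus P)\ge\pi_P .$$
An *ASC for $\pi$ and $\rho$* is a set $S\subseteq E$ such that

- **(S1)** $\rho_e>0$ for all $e\in S$;
- **(S2)** $|S\cap P|\le1$ for all tight $P\in\mathcal P$;
- **(S3)** $S\cap P\ne\emptyset$ for all non-dominated $P\in\mathcal P$ with $\pi_P>0$.

### 2.2 The Algorithm

The algorithm works with residual requirements $\bar\pi$ and residual marginals $\bar\rho$.

**Algorithm 1** ([8]).

1. Set $\bar\pi:=\pi$ and $\bar\rho:=\rho$, and let $z$ put mass $1$ on $\emptyset$.
2. While $\max_{P\in\mathcal P}\bar\pi_P>0$:
   - Choose an ASC $S$ for $\bar\pi$ and $\bar\rho$, and set
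   $$\varepsilon:=\min\Big\{\min_{e\in S}\bar\rho_e,\ \ \max_{P\in\mathcal P}\bar\pi_P,\ \ \min_{P\in\mathcal P:\,|P\cap S|\ge2}\frac{\bar\rho(P)-\bar\pi_P}{|P\cap S|-1}\Big\}.\tag{1}$$
   - Move mass $\varepsilon$ from $z_\emptyset$ to $z_S$.
   - Subtract $\varepsilon$ from $\bar\rho_e$ for every $e\in S$, and from $\bar\pi_P$ for every $P\in\mathcal P$.
3. Raise the marginals of $z$ to $\rho$ by Lemma 1 and return the result.

**Theorem 2** (Matuschke [8, Theorem 3]). *Let $(E,\mathcal P)$ be a set system, $\pi:\mathcal P\to(-\infty,1]$, and $\rho\in Y^\star$. Suppose that an ASC is available in every iteration of Algorithm 1. Then the algorithm stops after at most $\binom{|E|}{2}+|E|$ iterations, and its output is a feasible decomposition of $\rho$.*

### 2.3 Analysis (Proof of Theorem 2)

Let iteration $i$ choose $S_i$ and $\varepsilon_i$, and let it change the residuals from $(\pi^i,\rho^i)$ to $(\pi^{i+1},\rho^{i+1})$. Throughout the run, $\varepsilon_i>0$ and
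$$\rho^i\ge0,\qquad \rho^i(P)\ge\pi^i_P\quad\forall\,P\in\mathcal P.\tag{2}$$
Indeed, (2) holds initially. If it holds for $i$, the three terms in (1) are positive by (S1), the loop condition, and (S2), respectively. The iteration subtracts $\varepsilon_i(|P\cap S_i|-1)$ from the slack of $P$, so the first and third terms ensure (2) for $i+1$.

For $P\in\mathcal P$, define
$$f_i(P):=\max\Big\{0,\ \max_{Q\in\mathcal P}\big(\pi^i_Q-\rho^i(Q\setminus P)\big)\Big\}.$$
Then
$$\pi^i_P\ \le\ f_i(P)\ \le\ \rho^i(P).\tag{3}$$
For the lower bound, take $Q=P$. For the upper bound, note that (2) gives $\pi^i_Q-\rho^i(Q\setminus P)\le\rho^i(Q\cap P)\le\rho^i(P)$.

**Lemma 3.** *For every iteration $i$ and every $P\in\mathcal P$,*
$$f_{i+1}(P)\ \ge\ f_i(P)-\varepsilon_i\,\mathbb 1[P\cap S_i\ne\emptyset].$$

*Proof.* We may assume $f_i(P)>0$. Among the sets $Q$ attaining $f_i(P)$, choose one for which $\pi^i_Q$ is largest. Then $\pi^i_Q>0$. If some $R$ dominated $Q$, then $R\setminus P\subseteq(R\setminus Q)\cup(Q\setminus P)$ would give
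$$\pi^i_R-\rho^i(R\setminus P)\ \ge\ \pi^i_R-\rho^i(R\setminus Q)-\rho^i(Q\setminus P)\ \ge\ \pi^i_Q-\rho^i(Q\setminus P).$$
As $\pi^i_R>\pi^i_Q$, this contradicts the choice of $Q$. Hence $S_i$ meets $Q$ by (S3). Using the same $Q$ after the iteration, we get
$$f_{i+1}(P)\ \ge\ \pi^{i+1}_Q-\rho^{i+1}(Q\setminus P)\ =\ f_i(P)-\varepsilon_i+\varepsilon_i\,|S_i\cap(Q\setminus P)|.$$
The last term is nonnegative, and it is at least $\varepsilon_i$ if $S_i$ misses $P$. ∎

*Proof of Theorem 2.* **Termination.** Suppose that $f_i(P)=\rho^i(P)$ in iteration $i$. By Lemma 3 and (3),
$$\rho^i(P)-\varepsilon_i\,\mathbb 1[P\cap S_i\ne\emptyset]\ \le\ f_{i+1}(P)\ \le\ \rho^{i+1}(P)\ =\ \rho^i(P)-\varepsilon_i\,|P\cap S_i|.$$
This forces $|P\cap S_i|\le1$ and $f_{i+1}(P)=\rho^{i+1}(P)$, so the supposition persists. By (3), it holds whenever $P$ is tight. Therefore, *once $P$ is tight, every set chosen from then on contains at most one element of $P$.*

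Each $S_i$ is nonempty by (S3), since a member with the largest residual requirement is non-dominated. Choose $W_i\subseteq S_i$ of size one or two, contained in no later $S_j$, according to a term attaining the minimum in (1):

- For the first term, some $e\in S_i$ has $\rho^{i+1}_e=0$. Take $W_i=\{e\}$, which works by (S1).
- For the second term, iteration $i$ is the last one. Take any singleton in $S_i$.
- For the third term, some $P$ with $|P\cap S_i|\ge2$ becomes tight. Take two elements of $P\cap S_i$.

For $i<j$ we have $W_j\subseteq S_j$ and $W_i\not\subseteq S_j$. So the sets $W_i$ are distinct, and the number $\ell$ of iterations is at most $\binom{|E|}2+|E|$.

**Feasibility.** If $\ell\ge1$, the second term in (1) gives $\varepsilon_\ell\le\max_P\pi_P-\sum_{i<\ell}\varepsilon_i$. Thus $\sum_i\varepsilon_i\le1$, and $z$ is a probability distribution when the loop ends. Its marginal vector is $\rho-\rho^{\ell+1}\le\rho$. Since $\pi^{\ell+1}\le0$, we have $f_{\ell+1}=0$. Summing Lemma 3 over all iterations yields, for every $P\in\mathcal P$,
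$$\sum_{S:\,S\cap P\ne\emptyset}z_S\ =\ \sum_{i=1}^{\ell}\varepsilon_i\,\mathbb 1[P\cap S_i\ne\emptyset]\ \ge\ f_1(P)\ \ge\ \pi_P .$$
Hence $z\in Z_\pi$, and Step 3 returns a feasible decomposition of $\rho$. ∎

### 2.4 Example: Quadratically Many Iterations

Theorem 2 allows any choice of ASCs. In this generality, its bound has the right order.

**Proposition 4.** *For every $n\ge1$, there is an instance with $|E|=2n$ and a run of Algorithm 1 that satisfies the hypotheses of Theorem 2 and has at least $n^2$ iterations.*

*Proof.* Let $E=\{a_1,\dots,a_n,b_1,\dots,b_n\}$, and let $\mathcal P$ consist of the sets $P_{ij}=\{a_i,b_1,\dots,b_j\}$ for $i,j\in[n]$. Put $M=n^2+1$ and measure probabilities in units of $1/((n+1)M)$. Set $\rho_e=M$ for all $e$ and $\pi_{P_{ij}}=(j+1)M-ij$, so that $P_{ij}$ has slack $ij$.

We claim that the algorithm can process the pairs $(r,s)\in[n]^2$ in lexicographic order, choosing $S=\{a_r,\dots,a_n,b_s\}$ with step length $1$. Assume this for all pairs before $(r,s)$. All residual marginals and requirements then exceed $1$, so (S1) holds. An earlier pair $(r',s')$ has subtracted $\mathbb 1[r'\le i]+\mathbb 1[s'\le j]-1$ from the slack of $P_{ij}$. Hence, if $i\ge r$ or $j=n$, this slack is now the number of unprocessed pairs in $[i]\times[j]$.

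The set $S$ meets $P_{ij}$ twice exactly when $i\ge r$ and $j\ge s$. These members have slack at least $1$, with equality for $P_{rs}$. This gives (S2) and $\varepsilon=1$.

If $S$ misses $P=P_{ij}$, then $i<r$ and $j<s$. In that case $Q=P_{in}\supseteq P$ is tight and $b_s\in Q\setminus P$. By (2),
$$\bar\pi_P\le\bar\rho(P)=\bar\pi_Q-\bar\rho(Q\setminus P)<\bar\pi_Q .$$
So $Q$ dominates $P$, which gives (S3) and proves the claim.

It remains to complete the run. After these $n^2$ iterations, every $P_{in}$ is tight. While some $\bar\rho_{b_s}$ is positive, $\{b_s\}$ is an ASC by the same domination argument, and choosing it keeps every $P_{in}$ tight. Afterwards, $\{e:\bar\rho_e>0\}$ is an ASC. It meets each member at most once, and by (2) it meets all members with positive residual requirement. ∎

## 3 Lattice Polyhedra

We turn to the setting of Hoffman and Schwartz [6]. Let $(\mathcal P,\preceq)$ be a lattice with meet $\wedge$ and join $\vee$ such that
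$$|T\cap(P\vee Q)|+|T\cap(P\wedge Q)|\le|T\cap P|+|T\cap Q|\qquad\forall\,P,Q\in\mathcal P,\ T\subseteq E,\tag{SM}$$
$$P\cap R\subseteq Q\qquad\text{whenever }P\preceq Q\preceq R.\tag{CS}$$
Let $\pi$ be *monotone*, meaning $\pi_P\le\pi_Q$ for $P\preceq Q$, and *supermodular*, meaning $\pi_{P\vee Q}+\pi_{P\wedge Q}\ge\pi_P+\pi_Q$.

By (SM), the family $\mathcal P[U]=\{P\in\mathcal P:P\subseteq U\}$ is closed under joins. Given $U\subseteq E$, a *lattice oracle* returns the maximum of $\mathcal P[U]$ and its requirement, or reports that $\mathcal P[U]$ is empty.

**Theorem 5** (Matuschke [8, Theorem 10]). *Under these assumptions, $(E,\mathcal P,\pi)$ is $(\star)$-sufficient. For rational data, given $\rho\in[0,1]^E$ and a lattice oracle, one can find a feasible decomposition of $\rho$ or conclude that $\rho\notin Y^\star$ in oracle-polynomial time.*

Running times refer to $|E|$ and a bound on the encoding length of the numbers $\rho_e$ and $\pi_P$. If $\emptyset\in\mathcal P$ and $\pi_\emptyset>0$, then $Y^\star=\emptyset$, and one oracle call detects this. We exclude this case.

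As in [8], we start from the greedy algorithm of Kornblum [7] and Frank [4]. The sets $T_k$ below are those that the construction in [8] yields for initial segments of the greedy chain. The difference is that we write down their probabilities and check the requirements by a telescoping sum. This avoids characterizing extreme points, verifying the ASC conditions, and showing that the residuals remain extreme.

**Lemma 6.** *Given $c\in\mathbb R^E_+$, one can construct in oracle-polynomial time a distribution $z\in Z_\pi$ whose marginal vector $y$ satisfies $c^\top y\le c^\top\rho$ for all $\rho\in Y^\star$.*

*Proof.* **Construction.** Put $U_1=E$. For $i=1,2,\dots$, as long as $\mathcal P[U_i]$ has a member with positive requirement, let $P_i$ be the maximum of $\mathcal P[U_i]$. Raise a variable $x_i$ from $0$ until $\sum_{j\le i:\,e\in P_j}x_j=c_e$ for some $e=e_i\in P_i$, and put $U_{i+1}=U_i\setminus\{e_i\}$.

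Let $m\le|E|$ be the number of steps. If $m=0$, take $z_\emptyset=1$. Otherwise $P_1\succ\dots\succ P_m$, and
$$\sum_{i:\,e\in P_i}x_i\le c_e\quad\forall\,e\in E,\qquad\text{with equality for }e\in\{e_1,\dots,e_m\}.\tag{4}$$

By (CS), for each $k\in[m]$ there is $p(k)\in\{0,\dots,k-1\}$ such that $e_k\in P_i$ exactly when $p(k)<i\le k$. Define $T_0=\emptyset$ and $T_k=T_{p(k)}\cup\{e_k\}$. By induction on $k$,
$$|T_k\cap P_i|=\mathbb 1[i\le k].\tag{5}$$
Let $z$ assign probability $w_k$ to $T_k$, where
$$w_0=1-\pi_{P_1},\qquad w_k=\pi_{P_k}-\pi_{P_{k+1}}\quad(0<k<m),\qquad w_m=\pi_{P_m}.$$
These numbers are nonnegative and sum to $1$. For $\rho\in Y^\star$, (4) and (5) give
$$c^\top y=\sum_k w_k\sum_{i\le k}x_i=\sum_i x_i\pi_{P_i}\le\sum_i x_i\,\rho(P_i)\le c^\top\rho .$$

**Requirements.** Suppose $R\preceq P_i$. Then $R$ contains no $e_j$ with $j<i$, since (CS) would put $e_j$ into $P_i$. If also $e_i\notin R$, then $R\subseteq U_{i+1}$. Consequently,
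$$R\preceq P_i\ \text{ and }\ e_i\notin R\quad\Longrightarrow\quad\begin{cases}R\preceq P_{i+1}&\text{if }i<m,\\ \pi_R\le0&\text{if }i=m.\end{cases}\tag{6}$$

Fix $Q\in\mathcal P$ and put $Q_k=Q\wedge P_k$, so that $Q_1=Q$. Let $d_k=\pi_{Q_k}-\pi_{Q_{k+1}}$ for $k<m$, and let $d_m=\pi_{Q_m}$. Since $\sum_k d_k=\pi_Q$, it suffices to show that $d_k\le w_k$ and that $T_k$ meets $Q$ whenever $d_k>0$.

Monotonicity gives $d_m\le w_m$. For $k<m$, put $R_k=Q_k\vee P_{k+1}$. Then $P_{k+1}\preceq R_k\preceq P_k$ and $Q_k\wedge P_{k+1}=Q_{k+1}$. Supermodularity and monotonicity give $d_k\le\pi_{R_k}-\pi_{P_{k+1}}\le w_k$.

Now let $d_k>0$. Then $e_k\in Q_k$ by (6), so $T_k$ meets $Q_k$. To conclude that it meets $Q_1$, we show that $|T_k\cap Q_i|\ge|T_k\cap Q_{i+1}|$ for all $i<k$.

We may assume $Q_i\ne Q_{i+1}$. Then $R_i\not\preceq P_{i+1}$, so $e_i\in R_i$ by (6). The unique element of $T_k\cap P_i$ is either $e_i$ or some $e_j$ with $j>i$. In the latter case, (CS) gives $e_j\in P_i\cap P_{i+1}\subseteq R_i$. Thus $T_k$ meets $R_i$ in both cases, and (SM) and (5) yield
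$$|T_k\cap Q_i|\ \ge\ |T_k\cap Q_{i+1}|+|T_k\cap R_i|-|T_k\cap P_{i+1}|\ \ge\ |T_k\cap Q_{i+1}|.\qquad∎$$

We finish with a standard duality argument, as used by Carr and Vempala [1]. Its algorithmic part relies on the ellipsoid method [5, Chapter 6]: given a separation oracle for a rational polyhedron and a bound on the encoding length of each defining inequality, one can decide in oracle-polynomial time whether the polyhedron is empty.

*Proof of Theorem 5.* Let $V$ be the set of vectors $y$ that Lemma 6 produces as $c$ varies. It is finite, because $y$ is determined by $e_1,\dots,e_m$. For $V'\subseteq V$, put
$$C(V')=\{c\in\mathbb R_+^E:\ c^\top(y-\rho)\ge1\ \ \forall\,y\in V'\}.$$
By Farkas' lemma, $C(V')$ is empty if and only if some convex combination of $V'$ is at most $\rho$. In that case, mixing the corresponding distributions and applying Lemma 1 gives a feasible decomposition of $\rho$. If $\rho\in Y^\star$, then $C(V)=\emptyset$ by Lemma 6. This proves $(\star)$-sufficiency.

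For the algorithm, apply the ellipsoid method to $C(V)$. Its inequalities have polynomial encoding length, since each $y_e$ is a sum of some of the $w_k$. A query $c\not\ge0$ is cut off by a nonnegativity constraint. For a query $c\ge0$, compute $y$ by Lemma 6. If $c^\top y>c^\top\rho$, stop and report $\rho\notin Y^\star$. Otherwise, return the violated inequality belonging to $y$.

If the method finds $C(V)$ nonempty, then again $\rho\notin Y^\star$. If it finds $C(V)$ empty, let $V'$ consist of the polynomially many vectors generated. All oracle answers were also valid for $C(V')$, so $C(V')=\emptyset$. A linear program of polynomial size now provides the convex combination. ∎

## References

1. Carr, R., Vempala, S.: Randomized metarounding. Random Structures & Algorithms 20, 343–352 (2002)
2. Dahan, M., Amin, S., Jaillet, P.: Probability distributions on partially ordered sets and network interdiction games. Mathematics of Operations Research 47, 458–484 (2022). arXiv:1811.08516
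3. Edmonds, J.: Submodular functions, matroids, and certain polyhedra. In: Combinatorial Structures and Their Applications, pp. 69–87. Gordon and Breach (1970)
4. Frank, A.: Increasing the rooted-connectivity of a digraph by one. Mathematical Programming 84, 565–576 (1999)
5. Grötschel, M., Lovász, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization. Springer (1988)
6. Hoffman, A.J., Schwartz, D.E.: On lattice polyhedra. In: Combinatorics (Proceedings of the Fifth Hungarian Colloquium), pp. 593–598. North-Holland (1978)
7. Kornblum, D.: Greedy algorithms for some optimization problems on a lattice polyhedron. Ph.D. thesis, City University of New York (1978)
8. Matuschke, J.: Decomposing probability marginals beyond affine requirements. In: Integer Programming and Combinatorial Optimization (IPCO 2024). Numbering refers to arXiv:2311.03346 (November 2023)
9. Matuschke, J.: Decomposition of probability marginals for security games in max-flow/min-cut systems. Mathematical Programming, 611–640 (2025). doi:10.1007/s10107-024-02144-6, arXiv:2211.04922
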